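# Optimal stability for persistent Mayer–Vietoris spectral sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torras and Pennig proved that the spectral sequences of two diagrams are interleaved when four compatible systems of acyclic carriers exist. We show that one coherent map suffices, together with local homological inverses that need not be compatible. We determine the optimal constant at every level of compatibility; their theorem is the top level. We also find the optimal constant for a change of cover, give a bound independent of the dimensions of the nerves, and disprove and repair their refinement theorem.

## 1. Results

### Conventions

Coefficients lie in any commutative ring unless stated otherwise. For a persistence module M indexed by ℝ, put M[a]_t = M_{t+a} and let T^a: M → M[a] be the structure map. We call M *a-trivial* if T^a = 0.

A *λ-inverse* of f: M → N is a map g: N → M[λ] with gf = T^λ and fg = T^λ. An *ε-interleaving* is a map M → N[ε] together with a 2ε-inverse. Maps M → N[α] and N → M[β] whose composites are T^{α+β} give a max(α,β)-interleaving after composing with structure maps. An *(ε,s)-interleaving* of spectral sequences is an ε-interleaving by morphisms of spectral sequences defined from page s on.

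A *diagram* 𝒟 over a simplicial complex K is a contravariant functor from the face poset of K to persistent CW complexes. Its realization Δ𝒟 is filtered by the skeleta of K, which gives [TP, §3]

$$E^1_{p,q}(\mathcal D)=\bigoplus_{\dim\sigma=p}H_q(\mathcal D(\sigma))\Rightarrow H_{p+q}(\Delta\mathcal D).$$

A cover 𝒰 of a filtered CW complex by filtered subcomplexes gives the diagram of intersections U_τ over the nerve N_𝒰. We write MV(𝒰) for its double complex and E(𝒰) for its spectral sequence.

### Previous results

All references to [TP] are to the arXiv version of May 2021.

* **Diagrams.** Suppose there are ε-acyclic carriers 𝒟 ⇉ ℒ and ℒ ⇉ 𝒟 whose composites lie in acyclic shift carriers, all four compatible over K. Then E(𝒟) and E(ℒ) are (ε,1)-interleaved, and the homologies of the realizations are ε-interleaved [TP, Theorems 6.5 and 5.2].
* **Nerves.** For comparison with a diagram of points, homological hypotheses suffice. The approximate nerve theorems of Govc–Skraba [GS] and Cavanna–Sheehy [CS] give tight bounds, linear in the dimension. Related results for poset maps with almost acyclic or almost contractible fibres are in [G, GT].
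* **Covers.** For a refinement, [TP, Theorem 7.10] asserts that two approximate isomorphism conditions, with errors ε and ν, give a (2(ε+ν),2)-interleaving. Proposition 7.12 and Corollary 7.13 there deduce bounds from local checks. For uniform local error δ and dim N_𝒰 = d, the asserted bound is 2(d+1)δ.

I know of no later improvement of these statements about spectral sequences.

### New results

**Theorem A.** Let 𝒟, ℒ be diagrams over a complex K of dimension d ≥ 1. Suppose we are given a morphism 𝒟 → ℒ[ε], or a single (ε,K)-acyclic carrier 𝒟 ⇉ ℒ in the sense of [TP, Definition 5.1]. Assume each induced map f_σ: H_\*(𝒟(σ)) → H_\*(ℒ(σ))[ε] has a 2ε-inverse g_σ.

Choose 0 ≤ m ≤ d such that g = ⊕g_σ commutes with d_1,…,d_m. The choice m = 0 imposes no condition. Put

$$c_0(r)=4r-1,\qquad c_m(r)=2\max(r-m,0)+1\quad(m\ge1).$$

1. For 1 ≤ r ≤ d, the pages E^1,…,E^{r+1} are c_m(r)ε-interleaved, compatibly with d_1,…,d_r. The whole spectral sequences are (c_m(d)ε,1)-interleaved.
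2. Over a field, and for pointwise finite-dimensional homology, H_\*(Δ𝒟) and H_\*(Δℒ) are (4d+1)ε-interleaved. If m ≥ 1, they are (2d+1)ε-interleaved.
3. Over every field, all these constants are optimal for all d, m, r. They are attained by inclusions between covers of finite filtered simplicial complexes.

If the g_σ are natural in σ, we may take m = 1. Under the hypotheses of [TP, Theorem 6.5], g comes from a carrier, so we may take m = d. Since c_d(d) = 1, this recovers that theorem with its constant.

For the second theorem, call a cover 𝒱 *δ-exact on* a subcomplex Y if, for every q, the augmented Čech complex

$$\cdots\to\bigoplus_{\dim\sigma=1}H_q(Y\cap V_\sigma)\to\bigoplus_{\dim\sigma=0}H_q(Y\cap V_\sigma)\to H_q(Y)\to0$$

has δ-trivial homology.

**Theorem B.** Let 𝒰, 𝒱 be covers of the same filtered complex, and let d, d′ ≥ 2. In parts 1 and 2, assume that 𝒱 is δ-exact on every U_τ and that 𝒰 is δ′-exact on every V_σ.

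1. If dim N_𝒰 ≤ d and dim N_𝒱 ≤ d′, then E(𝒰) and E(𝒱) are (max(2dδ, 2d′δ′),2)-interleaved. If 𝒱 refines 𝒰, the bound is 2dδ, with no condition on dim N_𝒱.
2. For any n ≥ 1, all pages E^r with 2 ≤ r ≤ ∞ are (2n+2)max(δ,δ′)-interleaved in total degrees ≤ n, compatibly with the differentials. This holds whatever the dimensions of the nerves.
3. Let 𝒱 refine 𝒰, with dim N_𝒰 ≤ d, and put 𝒱^r = 𝒱 ∪ {U_τ : dim τ = r}. The bound 2dδ also holds under the local checks of [TP, Proposition 7.12], namely that 𝒱^{r+1} is δ-exact on U_τ whenever dim τ = r.

**Theorem C.** Over any field and for each d ≥ 2, there are a finite filtered simplicial complex and a refinement 𝒲 of a cover 𝒰, with N_𝒰 = Δ^d, such that:

* 𝒲 is δ-exact on every U_τ;
* E²(𝒲) → E²(𝒰) has 2δ-trivial kernel and cokernel;
* the E^∞ pages are at interleaving distance 2dδ.

Thus Theorem B(1) is optimal. These examples also contradict [TP, Theorem 7.10] for d ≥ 6.

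Corollary 3 below replaces that theorem.

## 2. A quantitative comparison theorem

Filtrations F of chain complexes are increasing and finite in each degree. A *weak map* f: C → C′ of persistent filtered complexes is a family of filtered chain maps f_t that commute with the structure maps up to filtration-preserving chain homotopy. It induces maps of persistence modules on homology and on E^r for r ≥ 1.

Fix a page s ≥ 1. For r ≥ s, define the relation

$$\Gamma_r=\{([z],[\partial z])\in E^s_p\times E^s_{p-r}: z\in F_p,\ \partial z\in F_{p-r}\}.$$

These are exactly the pairs (x,y) that survive to E^r and satisfy d_r x = y there. In particular,

$$E^{r+1}=\{x:(x,0)\in\Gamma_r\}\,/\,\{y:(x,y)\in\Gamma_r\text{ for some }x\}.\tag{1}$$

So a map on page s that preserves Γ_s,…,Γ_r commutes with d_s,…,d_r and induces maps through page r+1.

The following construction is standard; see [GS, §4] and [TP, Lemma 7.9].

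**Lemma 1.** A map f with a-trivial kernel and b-trivial cokernel has an (a+b)-inverse g. If f is a chain map, so is g.

*Proof.* Put g(y) = T^a x, where f(x) = T^b y. Such an x exists, and T^a x does not depend on its choice. This independence gives linearity, naturality and both inverse identities. If f is a chain map, then f(∂x) = T^b∂y, so g(∂y) = ∂g(y). ∎

Applying Lemma 1 again on each page doubles the shift each time. The next theorem shows that linear growth suffices.

**Theorem 2.** Let f: C → C′ be a weak map, and let g be a λ-inverse of E^s(f) that commutes with d_s.

1. For every k ≥ 0, the map T^{kλ}g commutes with d_s,…,d_{s+k}.
2. Suppose s = 1, and that in both complexes F_{−1} = 0 and F_d is everything. If E^1(f) has a-trivial kernel and b-trivial cokernel, then H_\*(f) has (a+dλ)-trivial kernel and (b+dλ)-trivial cokernel.

*Proof.* Deligne's décalage is the filtration

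$$(\mathrm{Dec}\,F)_jC_n=\{z\in F_{j+n}C_n:\partial z\in F_{j+n-1}C_{n-1}\}.$$

After reindexing, it satisfies E^r(Dec C) ≅ E^{r+1}(C) for r ≥ 1, naturally and compatibly with differentials [D, 1.3.3–1.3.4]. Since F_{j+n}C_{n+1} ⊂ (Dec F)_jC_{n+1}, filtered homotopies remain filtered. We may therefore assume s = 1. Write T = T^λ.

**Descent step.** At time t, let ρ ∈ F_jC′, let w ∈ F_{j−1}C be a cycle, and suppose y = ∂ρ + fw lies in F_{j−1}C′. We claim that at time t+λ there are ζ ∈ F_jC and ρ⁺ ∈ F_{j−1}C′ such that w⁺ = Tw + ∂ζ lies in F_{j−1}C and:

* (i) ∂ρ⁺ + fw⁺ = Ty, with [ζ] = g[ρ] in E^1_j and [w⁺] = g[y] in E^1_{j−1};
* (ii) if y ∈ F_{j−2}, then w⁺ ∈ F_{j−2};
* (iii) if w = ∂z, then ρ⁺ + f(Tz+ζ) − T(ρ+fz) is a boundary.

We have d_1[ρ] = [y] − f[w], and hence d_1g[ρ] = g[y] − T[w]. Choose ζ representing g[ρ]. Then [w⁺] = g[y]. If y ∈ F_{j−2}, this class is zero, and changing ζ by an element of F_{j−1} gives (ii).

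Write fT − Tf = ∂H + H∂ with H filtered. The chain Tρ − fζ − Hw represents T[ρ] − fg[ρ] = 0 in E^1_j. It therefore differs by a boundary from some ρ⁺ ∈ F_{j−1}. Since w is a cycle,

$$\partial\rho^++fw^+=T\partial\rho-\partial Hw+fTw=Ty.$$

Modulo boundaries, the expression in (iii) is (fT−Tf)z − H∂z = ∂Hz. This proves the claim.

**Part 1.** Let z′ ∈ F_pC′ with ∂z′ ∈ F_{p−r}. Start with ρ = z′ and w = 0, and apply the step for j = p,…,p−r+1. Property (ii) permits each iteration. Let z be the sum of the r chains ζ, moved to the final time. Then z ∈ F_p and ∂z ∈ F_{p−r}, and (i) gives

$$[z]=T^{r-1}g[z'],\qquad[\partial z]=T^{r-1}g[\partial z'].$$

So g followed by a shift of (r−1)λ preserves Γ_r. Any further shift does too, which proves part 1.

**Cokernel.** For a cycle z′, run the same process for j = d,…,1. At the end w ∈ F_{−1} = 0, so the sum z is a cycle. By (iii), after time dλ the cycle z′ is homologous to fz + ρ, where ρ is a cycle in F_0C′. After a further time b, the class of ρ lies in the image of H_\*(F_0C).

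**Kernel.** Let z be a cycle with fz a boundary. Its class in E^1_d lies in the kernel of f. So after time a, it is homologous to a cycle w ∈ F_{d−1}. Choose ρ with ∂ρ + fw = 0, and apply the step for j = d,…,1 with y = 0. Each step shifts w and changes it by a boundary. At the end w = 0. ∎

### Proof of Theorem A(1) and (2)

A morphism of diagrams gives a weak map f: C(Δ𝒟) → C(Δℒ)[ε] with E^1(f) = ⊕f_σ.

A single carrier Φ = (Φ_σ) does too. The first half of the proof of [TP, Theorem 5.2] uses only Φ and constructs an ε-acyclic carrier on the realizations. Its value on σ×c lies over the closed simplex σ, and its part over the open simplex is σ×Φ_σ(c). The acyclic carrier theorem supplies the filtered maps and homotopies, as in the proof of [TP, Theorem 6.5]. On the associated graded complex, f is a sum of chain maps carried by the Φ_σ.

These local maps preserve augmentations. Indeed, let pr denote projection to C(K). Both pr and pr∘f are carried by the acyclic carrier that sends σ×c to the closed simplex σ. A carried homotopy between them vanishes for dimension reasons, so they are equal. Hence E^1(f) = ⊕f_σ.

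The kernel and cokernel of E^1(f) are 2ε-trivial. If m = 0, Lemma 1 and Theorem 2, with s = 1 and λ = 4ε, give a 4rε-inverse commuting with d_1,…,d_r. If m ≥ 1, apply Theorem 2 to g with s = m and λ = 2ε. This gives a 2(max(r−m,0)+1)ε-inverse commuting with d_1,…,d_r.

In both cases the inverse is a map E^1(ℒ) → E^1(𝒟)[c_m(r)ε]. Since d_r = 0 for r > d, part 1 follows.

For part 2, use Theorem 2(2) with λ = 4ε or λ = 2ε respectively. The map H_\*(f) has κ-trivial kernel and cokernel, where κ = dλ + 2ε. Thus

$$T^{\kappa-2\varepsilon}H_*(f):H_*(\Delta\mathcal D)\to H_*(\Delta\mathcal L)[\kappa-\varepsilon]$$

has 2(κ−ε)-trivial kernel and cokernel. Bauer and Lesnick [BL, §6] proved that pointwise finite-dimensional modules M, N over a field are c-interleaved if some map M → N[c] has 2c-trivial kernel and cokernel. Take c = κ−ε. ∎

**Corollary 3.** Let 𝒱 refine 𝒰, with dim N_𝒰 ≤ d and d ≥ 2. If E²(𝒱) → E²(𝒰) has a-trivial kernel and b-trivial cokernel, then the spectral sequences are ((d−1)(a+b),2)-interleaved.

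*Proof.* Use Lemma 1 and Theorem 2 with s = 2 and k = d−2. For r > d, commutation with d_r is automatic: either the source column of E^r(𝒰) is zero or the target column is negative. ∎

## 3. Changing the cover

Bounding the error on E² and then applying Corollary 3 would give a bound quadratic in d. To obtain 2dδ, we make the two kinds of correction simultaneously.

Let π: A → B be a morphism of persistent first-quadrant double complexes. Assume the structure maps are injective, and treat them as inclusions. Form the cone

$$Q_{p,q}=B_{p,q}\oplus A_{p-1,q},\qquad\partial(b,a)=(\partial b+\pi a,-\partial a).$$

Write ∂ = ∂_v + ∂_h, counting π as horizontal. For c ∈ Q, let c̄ be its A-component.

Suppose Q has a further grading Q = ⊕_{i≥0}Q^i, and call i the *grade*. Assume that ∂_v and the structure maps preserve grade, and that ∂_h does not increase it. Let ∂′ be the grade-preserving part of ∂_h. Our hypothesis is

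$$\text{the homology of }(H(Q,\partial_v),\partial')\text{ is }\delta\text{-trivial.}\tag{2}$$

Fix an integer M ≥ 2. Call a column p *admissible* if the columns ≤ p of Q have grades ≤ M and column p+1 has grades ≤ M+1.

**Proposition 4.** On admissible columns, E²(π) has an (M+2)δ-inverse ψ. If p is admissible and 2 ≤ r ≤ p, then T^{(r−2)δ}ψ preserves the relation Γ_r with source column p.

*Proof.* **Construction of ψ.** Let R be a row of (H(Q,∂_v),∂_h), and let G_i ⊂ R be the part of grade ≤ i. Let x ∈ R_p(t) be a cycle coming from B. A *staircase* for x is a sequence

$$c_k\in G_{M-k}R_{p+1}\big(t+(k+1)\delta\big),\qquad0\le k\le M,$$

such that x − ∂_h(c_0+…+c_k) lies in G_{M−k−1} at time t+(k+1)δ.

Staircases exist by (2). They are compatible with linear combinations and with shifts. The sum c = Σc_k satisfies ∂_hc = x, so c̄ is a cycle and π[c̄] = [x] at time t+(M+1)δ. Define ψ[x] to be [c̄] at time t+(M+2)δ.

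We claim that *if x = ∂_he for some e ∈ R_{p+1}(t), then e − c is a boundary at time t+(M+2)δ.*

We show by induction on k = −1,…,M that, at time t+(k+1)δ, the chain e − c_0 − … − c_k lies in G_{M−k} modulo boundaries. The case k = −1 holds by admissibility. The boundary of this chain lies in G_{M−k−1}. So by (2), after a further time δ the chain lies in G_{M−k−1} modulo boundaries. For k < M, subtracting c_{k+1} completes the inductive step. For k = M, we obtain the claim.

Taking e in the B-summand shows that ψ is well defined. Taking e = (0,a), for a cycle a in the corresponding row of E^1(A), shows that ψπ = T^{(M+2)δ}. We have already seen that πψ = T^{(M+2)δ}.

**Higher differentials.** Put p′ = p−r. Let z ∈ F_pB(t) with y = ∂z ∈ F_{p′}B. Write z_{l,i} for the component of a chain in column l and grade i.

We construct chains z^k ∈ F_pQ(t+kδ), starting with z^0 = z, that differ from z by boundaries and satisfy

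$$z^k_{l,i}=0\quad\text{whenever }l\ge p'+2\text{ and }l+i>p+M-k.\tag{3}$$

Consider a component with p′+2 ≤ l ≤ p and l+i = p+M−k. By (3), the components (l,i) and (l−1,i) of the equation ∂z^k = y read

$$\partial_vz^k_{l,i}=0,\qquad\partial'z^k_{l,i}=-\partial_vz^k_{l-1,i}.$$

By (2), at time t+(k+1)δ we can write

$$z^k_{l,i}=\partial'u_{l,i}+\partial_vv_{l,i},\qquad\partial_vu_{l,i}=0.$$

Here u_{l,i} lies in column l+1, v_{l,i} lies in column l, and both have grade i. Subtract ∂(u_{l,i}+v_{l,i}) for all these components at once, and call the result z^{k+1}. This removes the components in question. Every other term introduced has a smaller value of column plus grade. So (3) holds for k+1.

After M+r−1 steps we reach a chain z^fin ∈ F_{p′+1}Q. Let c ∈ F_{p+1}Q be the sum of all the u's and v's. Since z − ∂c = z^fin and z ∈ B, the boundary of c̄ in A is the A-component of z^fin. Therefore

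$$([\bar c],[\partial\bar c])\in\Gamma_r(A)\quad\text{at time }t+(M+r-1)\delta.\tag{4}$$

It remains to identify the two classes in (4).

Column p+1 of c consists of the u_{p,M−k} for 0 ≤ k ≤ M. By construction, their vertical homology classes form a staircase for the leading term of z at time t.

Let η_k be the component of z^fin in column p′+1 and grade M−k. It is a vertical cycle because ∂z^fin ∈ F_{p′}. During the process, this component is changed only by the terms ∂_hv_{p′+2,i} with i ≥ M−k. It therefore has its final value already in z^{k+r−1}, that is, at time t′+(k+1)δ, where t′ = t+(r−2)δ.

Column p′ of the equation ∂z^{k+r−1} = y shows that, at this time,

$$[y_{p'}]-\partial_h([\eta_0]+\dots+[\eta_k])\in G_{M-k-1}.$$

So the classes [η_k] form a staircase for the leading term of y at time t′.

After one further shift by δ, the pair (4) is thus (T^{(r−2)δ}ψ[z], T^{(r−2)δ}ψ[y]). ∎

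### Proof of Theorem B

We use two standard facts (see [S] and [TP, §7.1]). Mutually refining covers have the same augmented Čech homology, and the same spectral sequence from page 2. In particular, a cover is 0-exact on any subcomplex contained in one of its members.

Following Serre [S], put

$$A(\mathcal U,\mathcal V)_{p,q}=\bigoplus_{\dim\tau+\dim\sigma=p}C_q(U_\tau\cap V_\sigma).$$

The projection π_𝒰: A(𝒰,𝒱) → MV(𝒰) is induced by inclusion when dim σ = 0 and is zero otherwise. Grade its cone by dim τ. The complex in (2) is then a sum of augmented Čech complexes of 𝒱 on the U_τ, so (2) holds.

**Part 1.** Take M = d, so that every column is admissible. The map ψ_𝒰 = T^{(d−2)δ}ψ is a 2dδ-inverse of π_𝒰, and it preserves Γ_r for 2 ≤ r ≤ p ≤ d. In all other positions, commutation with d_r is automatic, as in Corollary 3. Hence ψ_𝒰 is a morphism of spectral sequences from page 2.

Construct ψ_𝒱 symmetrically. The maps π_𝒱ψ_𝒰 and π_𝒰ψ_𝒱 have shifts 2dδ and 2d′δ′, and their composites are structure maps. This gives the stated bound. If 𝒱 refines 𝒰, then 𝒰 is 0-exact on each V_σ, so π_𝒱 is an isomorphism from page 2.

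**Part 2.** Column p of the cone has grades ≤ p. So for M = n+1, all columns p ≤ n+1 are admissible. The (2n+2)δ-inverse T^{(n−1)δ}ψ preserves Γ_r for 2 ≤ r ≤ p ≤ n+1. This covers every differential that can be nonzero and enters or leaves total degree ≤ n. By (1), the inverse induces maps on all pages in those degrees. Conclude as in part 1.

**Part 3.** Let 𝒳^r be the indexed cover 𝒱 ∪ {U_τ : dim τ ≥ r}. Then 𝒳^r and 𝒱^r refine each other, as do 𝒳^0 and 𝒰. Also 𝒳^{d+1} = 𝒱.

Let π be the inclusion MV(𝒱) → MV(𝒳^0). If the indices of a summand of MV(𝒳^0) include some U_τ, give that summand grade d − min dim τ. Give the rest of the cone grade 0. In grade d−r, the rows in (2) have the homology of the rows of

$$E^1(\mathcal X^r)/E^1(\mathcal X^{r+1}).$$

Filter this quotient by the number of indices τ of dimension r. The piece belonging to a nonempty set J of such indices is, up to a shift in degree, the augmented Čech complex of 𝒳^{r+1} on ∩_{τ∈J}U_τ.

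If |J| ≥ 2, that intersection is empty or a member of 𝒳^{r+1}, so the piece is exact. If |J| = 1, its homology is δ-trivial by hypothesis. Hence (2) holds, and the argument of part 1 applies with M = d. ∎

## 4. Realizing filtered complexes by covers

Let Y be a finite simplicial complex. A *labelling* is a function ℓ from its simplices to {0,…,d} that is monotone under inclusion and has ℓ(∅) = 0. Write (Y,ℓ) for the augmented chain complex C̃(Y) filtered by ℓ.

A Mayer–Vietoris complex is *reduced* if it is formed with augmented chains. Two filtered complexes are *equivalent* if, up to a shift in degree, they are joined by a zigzag of filtered maps that are isomorphisms on E^1.

Let S be the boundary of the simplex on {0,…,d+1}.

**Proposition 5.** The following hold, naturally for inclusions of subcomplexes of Y.

1. The join Y∗S has a cover 𝒰 with nerve Δ^d whose reduced Mayer–Vietoris complex is equivalent to (Y,ℓ). Moreover, U_τ is acyclic unless τ = {0,…,i} for some i.
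2. Let ℓ′ be a second labelling, with values in {0,…,d′} and corresponding sphere S′. Then Y∗S∗S′ has covers 𝒰, 𝒱, with N_𝒰 = Δ^d, such that the reduced projection π_𝒰 is equivalent to the identity map (Y,ℓ+ℓ′) → (Y,ℓ).
3. In part 2, the reduced Mayer–Vietoris complex of 𝒱 on U_τ is equivalent to gr_i^ℓ C̃(Y), filtered by ℓ′, if τ = {0,…,i}. For all other τ it is equivalent to zero.

*Proof.* For 0 ≤ p, i ≤ d, define subcomplexes of S by

$$L_i^p=\begin{cases}\text{the faces omitting }i,&i<p,\\ \text{the faces not containing }\{i,\dots,d+1\},&i\ge p.\end{cases}$$

For fixed p they cover S. They grow as p decreases, and they all contain the vertex d+1.

Let k = max τ. If k < p, the intersection L_τ^p is a nonempty simplex. If k ≥ p, it is the join of the simplex on {0,…,k−1}∖{i ∈ τ : i < p} with the boundary of the simplex on {k,…,d+1}. So L_τ^p is contractible unless τ = {0,…,p}, in which case it is a sphere.

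Let B^p be the reduced Mayer–Vietoris complex of the cover L^p. Its E^1 page is concentrated in column p. Thus F_kB^p is acyclic for k < p, and for k ≥ p both maps

$$F_kB^p\to B^p\to\widetilde C(S)$$

are quasi-isomorphisms.

Put U_i = ∪_{γ∈Y} γ∗L_i^{ℓ(γ)}. As a graded module, the reduced Mayer–Vietoris complex of this cover is ⊕_γ γ⊗B^{ℓ(γ)}. Let G_k be the subcomplex where ℓ(γ) ≤ k. Consider

$$F_k\leftarrow F_k\cap G_k\to G_k\to\widetilde C(Y_{\ell\le k})\otimes\widetilde C(S)\leftarrow\widetilde C(Y_{\ell\le k}),\tag{5}$$

where the last map multiplies by the fundamental cycle of S. Filtering by dim γ and using the previous paragraph shows that all four maps are quasi-isomorphisms for every k. This gives the equivalence. The same filtration proves the acyclicity assertion in part 1.

For part 2, define 𝒰 using ℓ and S, and 𝒱 using ℓ′ and S′, in each case joining with the whole of the other sphere. The reduced complex A(𝒰,𝒱) is

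$$\bigoplus_\gamma\gamma\otimes B^{\ell(\gamma)}\otimes B'^{\,\ell'(\gamma)}.$$

The E^1 page of B^p⊗B′^{p′} is concentrated in column p+p′. So (5) applies with ℓ+ℓ′ and S∗S′. The map π_𝒰 preserves both F and G, and it commutes with the augmentations to C̃(Y∗S∗S′). It therefore corresponds to the identity of C̃(Y).

In part 3, the complex is ⊕_γ γ⊗C̃(L_τ^{ℓ(γ)})⊗B′^{ℓ′(γ)}. Filter it by ℓ(γ). The piece with ℓ(γ) = i has acyclic columns unless τ = {0,…,i}. In that case the middle factor has the homology of a sphere, and part 1, applied to the pair (Y_{ℓ≤i}, Y_{ℓ<i}) with labelling ℓ′, identifies the piece. ∎

All members of these covers share a vertex. So the unreduced complexes are, up to equivalence, the reduced ones plus the contribution of that vertex. This summand is constant in time, lies in row 0 and has exact augmented Čech complexes. It affects none of the estimates below.

By naturality, Proposition 5 applies to persistent complexes Y_t. It also applies to the polygonal complexes below: we subdivide them, giving each simplex the labels and birth time of the cell that contains its interior.

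## 5. Optimality

Work over a field, and write intervals for interval modules. Every example has a base vertex ∗ of label 0, present at all times. We compute with chains relative to ∗.

### The basic example

Fix a, b ≥ 0 and integers 0 ≤ N ≤ r ≤ d. Put t_k = (k−1)(a+b). Let Y have the following cells, for 1 ≤ k ≤ N, where y_{N+1} = ∗ and u_{N+1} = 0.

| cell | dimension | boundary | birth | label ℓ |
|---|---|---|---|---|
| y_k | 0 | 0 | t_k | N−k |
| x | 1 | y_1 | 0 | r |
| w_k | 1 | y_k − y_{k+1} | t_{k+1} | N−k |
| u_k | 1 | y_k | t_k | N−k+1 |
| v_k | 1 | y_k | t_k+b | N−k |
| φ_k | 2 | u_k − v_k | t_k+b | N−k+1 |
| χ_k | 2 | v_k − w_k − u_{k+1} | t_{k+1} | N−k |

The edges x, u_k, v_k start at ∗, and the 2-cells are bigons and triangles. Let P ⊂ Y consist of ∗, x, the y_k and the w_k. It is a growing path that closes into a circle at time N(a+b).

Reading off the graded pieces gives the following bars:

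* E^1(P) has x on [0,∞) and y_k on [t_k, t_{k+1}).
* E^1(Y) has x on [0,∞), and both y_k and u_k on [t_k, t_k+b).

The inclusion sends each generator to its namesake. So on E^1 it has a-trivial kernel and b-trivial cokernel. Summand by summand, it also has a max(a,b)-inverse.

The cells other than x cancel in the pairs (u_k,y_k), (φ_k,v_k), (χ_k,w_k), and the two cells of each pair are born together. Hence

$$H_1(Y)=[0,\infty),\qquad H_1(P)=[N(a+b),\infty).\tag{6}$$

Both generators involve x, so both have filtration exactly r. Thus (6) also describes column r of E^{r+1} = E^∞.

### Proof of Theorem A(3)

Put η = 2ε. Using Proposition 5(1), realize an inclusion P ⊂ Y as a morphism 𝒟 → ℒ[ε]. Only one simplex contributes to each column of the reduced E^1 page, so an inverse on E^1 is a family of local inverses. If a module is [β,∞) for P and [0,∞) for Y, then the corresponding modules of 𝒟 and ℒ are [β,∞) and [ε,∞). Their distance is |β−ε|.

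*Pages, m = 0.* Take a = b = η and N = r. The local maps have η-inverses, and (6) gives the distance (4r−1)ε.

*Pages, m ≥ 1.* Take a = η, b = 0 and N = max(r−m,0), and replace P_t by P_{t−η}. On E^1, the map is the sum of [η,∞) → [0,∞) and of maps from bars of length η to zero. It has the η-inverse x ↦ x. This commutes with d_1,…,d_m because ∂x ∈ F_{r−m−1}. The distance is (N+1)η − ε = c_m(r)ε.

*Realizations, m = 0.* Take a = b = η and N = r = d, and make two changes.

* At time t_{d+1}, attach to both P and Y a 2-cell of label d with boundary x − Σw_k.
* Let u_{d+1} be a loop at ∗ of label 0, born at t_{d+1} in Y and at t_{d+1}+η in P. It now appears in ∂χ_d.

On E^1, the bar x now ends at t_{d+1} in both complexes, and there is a new summand [t_{d+1}+η,∞) → [t_{d+1},∞). So the local maps still have η-inverses.

In Y, the class x − u_1 becomes homologous to −u_{d+1}, and H_1(Y) is still [0,∞). But now H_1(P) = [(2d+1)η,∞). The distance is (4d+1)ε.

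*Realizations, m ≥ 1.* Let Y instead have loops u_0,…,u_d at ∗, where u_k has label d−k and is born at kη. For k < d, attach a 2-cell of label d−k with boundary u_k − u_{k+1} at time (k+1)η. Let P consist of ∗ and the loop u_d, born at (d+1)η.

On E^1 we obtain [(d+1)η,∞) → [dη,∞), together with maps from zero to bars of length η. An η-inverse exists, and all differentials vanish. Since H_1(Y) = [0,∞), the distance is (2d+1)ε. ∎

### Proof of Theorem C

Take the basic example with N = r = d and a = b = δ. Define ℓ′ = 0 on P, and

$$\ell'(u_k)=\ell'(\varphi_k)=3d+2-2k,\qquad\ell'(v_k)=\ell'(\chi_k)=3d+1-2k.$$

This labelling is monotone, and its positive values exceed d. For both ℓ′ and ℓ+ℓ′, each pair (u_k,φ_k) or (v_k,χ_k) forms its own graded piece. The homology of that piece is one bar of length δ.

Let 𝒰, 𝒱 be the covers from Proposition 5(2), and put 𝒲 = {U_i ∩ V_j}. On each U_τ, the covers 𝒲 and 𝒱 refine each other. Also 𝒲 refines 𝒰. Hence the maps

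$$\mathrm{MV}(\mathcal W)\leftarrow A(\mathcal U,\mathcal W)\to A(\mathcal U,\mathcal V)$$

are isomorphisms on E². They identify the refinement map E(𝒲) → E(𝒰) with π_𝒰 (see [S] or [TP, Proposition 7.7]), and hence with the map induced by (Y,ℓ+ℓ′) → (Y,ℓ).

*Local exactness.* By Proposition 5(3), we must examine gr_i^ℓ C̃(Y) filtered by ℓ′. On E^1, column 0 is H_\*(gr_i P), column 1 is zero, and the other columns are δ-trivial. The edge map H_\*(gr_i P) → H_\*(gr_i Y) has δ-trivial kernel and cokernel. The augmented Čech homology consists of this kernel, this cokernel and the positive columns of E². So 𝒲 is δ-exact on each U_τ.

*The second page.* The page E^1(Y,ℓ+ℓ′) consists of E^1(P,ℓ) and of bars of length δ in columns above d. Its map to E^1(Y,ℓ) therefore has δ-trivial kernel and cokernel. By Lemma 1, the map on E² has a 2δ-inverse, so its kernel and cokernel are 2δ-trivial.

*The last page.* The cells with ℓ+ℓ′ ≤ d are exactly those of P. By (6), column d of E^∞ is [2dδ,∞) for 𝒲 and [0,∞) for 𝒰. The distance is thus at least 2dδ, and Theorem B gives equality.

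*The counterexample.* Theorem 7.10 of [TP] factors the refinement map as

$$E^2_{p,q}(\mathcal W)\xrightarrow{\ \Phi\ }\check H_p\big(\mathcal U;\ \tau\mapsto\check H_0(\mathcal W|_{U_\tau};H_q)\big)\xrightarrow{\ \Pi\ }E^2_{p,q}(\mathcal U).$$

It assumes that Φ has ε-trivial kernel and cokernel, and that the local maps Ȟ_0(𝒲|U_τ; H_q) → H_q(U_τ) have ν-trivial kernels and cokernels.

In our example we may take ν = δ. By Lemma 1, ker Π is then 2δ-trivial. Since ΠΦ has 2δ-trivial kernel and cokernel, Φ has 2δ-trivial kernel and 4δ-trivial cokernel. So we may take ε = 4δ.

That theorem would give a (10δ,2)-interleaving, whereas the distance on E^∞ is 2dδ. This is a contradiction for d ≥ 6, and no constant independent of d can replace the factor 2 in its conclusion. ∎

The proof in [TP] establishes commutation with the higher differentials only on the image of the refinement map. Under the same hypotheses, Corollary 3 applies with a = b = ε+2ν and gives the valid bound (d−1)(2ε+4ν).
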